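\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Entire scalar-flat graphs of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an entire Euclidean graph with constant nonnegative scalar
curvature and at most linear growth is a cylinder over a plane curve. This
holds in every dimension and without any ellipticity assumption.
\end{abstract}

\section{Introduction}

Let $\Sigma(u)\subset\R^{n+1}$, $n\geq 2$, denote the graph of a function
$u\colon\R^n\to\R$, oriented by the unit normal
$$
N=\frac{1}{W}(-Du,1)\;\;\mbox{where}\;\;W=\sqrt{1+|Du|^2}.
$$
Let $A=-dN$ be its shape operator, $\lambda=(\lambda_1,\dots,\lambda_n)$ its
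principal curvatures and $\sigma_r$ their elementary symmetric functions.
The scalar curvature is
\begin{equation}\label{scal}
S=2\sigma_2=\sigma_1^2-|A|^2 .
\end{equation}
Cylinders over plane curves have $S=0$, so they play the role that
hyperplanes have among minimal graphs. The Bernstein problem for the scalar
curvature asks when an entire graph with constant $S$ must be such a cylinder.

For the mean curvature the picture is classical. By Chern \cite{Ch} and
Flanders \cite{Fl}, an entire graph with constant mean curvature is minimal.
It need not be a hyperplane if $n\geq 8$, by Bombieri, De Giorgi and Giusti
\cite{BGG}. However, Moser \cite{Mo} proved in all dimensions that it is a
hyperplane if the gradient is bounded, and the gradient estimate of Bombieri,
De Giorgi and Miranda \cite{BGM} weakens this hypothesis to linear growth.

For the scalar curvature, the theorem of Chern and Flanders shows that a
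constant $S\geq 0$ must vanish; see \cite{Fo}. If $n=2$ the graph is then a
cylinder by Hartman and Nirenberg \cite{HN}. In higher dimensions there are
rigidity results by Alencar, Santos and Zhou \cite{ASZ}, under growth
conditions on integrals of the mean curvature, and by Caminha, Sousa and
Camargo \cite{CSC}, under sign, curvature and integrability conditions.
Gradient estimates for elliptic curvature equations are due to Korevaar
\cite{Ko}, Trudinger \cite{Tr} and Wang \cite{Wa}. To our knowledge, the
counterpart of Moser's theorem has remained open. His argument does not apply
for two reasons: the equation $S=0$ is not uniformly elliptic even if the
gradient is bounded, and its linearization changes sign with $\sigma_1$.
Both phenomena occur for $u(x)=\sin x_1$.

\begin{theorem}\label{main}
Let $u\in C^\infty(\R^n)$ satisfy $|u(x)|\leq C(1+|x|)$ for some $C>0$.
If $\Sigma(u)$ has constant scalar curvature $S\geq 0$, then it is a
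cylinder over a plane curve. That is,
$$
u(x)=\<p,x\>+v(\<x,e\>)
$$
for some $p\in\R^n$, some unit vector $e\in\R^n$ and some $v\in C^\infty(\R)$.
\end{theorem}

It follows that a complete connected hypersurface with constant $S\geq 0$ is
a cylinder over a plane curve if its Gauss image has closure in an open
hemisphere. Indeed, if $\<N,a\>\geq c>0$, then the projection onto $a^\perp$
is a covering map, and the hypersurface is an entire graph with bounded
gradient.

We deduce Theorem \ref{main} from a classification that holds for a large
class of curvature equations. Throughout, $\Gamma\neq\R^n$ is a closed convex
cone in $\R^n$ that is invariant under permutations of the coordinates and
contains $[0,\infty)^n$. We denote by $k=k(\Gamma)\leq n-1$ the largest
number of negative entries that a vector of $\Gamma$ can have. We say that
$u\in C^2(\R^n)$ is a \emph{$\Gamma$-solution} if $\lambda\in\partial\Gamma$
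everywhere and $u$ is smooth near each point where some principal curvature
is negative.

\begin{theorem}\label{cone}
Let $u$ be a $\Gamma$-solution such that
\begin{equation}\label{growth}
\liminf_{R\to\infty}\frac{1}{R}\max_{|x|\leq R}u(x)<\infty .
\end{equation}
Then $u$ is convex and $Du$ takes values in an affine subspace of dimension
$n-k-1$. Hence $\Sigma(u)$ is a cylinder with rulings of dimension $k+1$.
\end{theorem}

Conversely, every convex graph of this form has $\lambda\in\partial\Gamma$,
since $\lambda$ has no negative entry and at least $k+1$ zero entries.
The half-space $\Gamma=\{\sigma_1\geq 0\}$ has $k=n-1$ and gives back the
result for minimal graphs. The G\aa rding cones \cite{Ga} give the following.

\begin{corollary}\label{cor}
Let $u\in C^\infty(\R^n)$ satisfy (\ref{growth}) and let $1\leq r\leq n$.
If $\sigma_1,\dots,\sigma_r\geq 0$ and $\sigma_r$ is constant, then
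$\sigma_r=0$ and $\Sigma(u)$ is a convex cylinder with rulings of dimension
$n-r+1$.
\end{corollary}

These results do not address graphs of unrestricted growth. Nor do they
address negative constant scalar curvature, for which we refer to \cite{El}
and \cite{Fo}.

The main step takes the place of the Harnack inequality. We show that if $u$
is a $\Gamma$-solution with bounded gradient, then its asymptotic slope along
every ray equals the supremum of its derivative in that direction. Thus the
blow-down of $u$ is the support function of the range of $Du$, and the
equation bounds the dimension of this range.

\section{An estimate for the angle functions}

In this section we bound from below the function $\<N,d\>$, for any constant
vector $d$ for which it is nonnegative. We follow the method of Korevaar
\cite{Ko}, including his observation that a negative principal curvature
appears at the extremal point. For us it is essential that $d$ need not be
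vertical.

Note that $\Gamma+(0,\infty)^n\subset\mathrm{int}\,\Gamma$. Take a vector of
$\Gamma$ whose first $k$ entries are negative, add a suitable positive vector
and rescale. We obtain
\begin{equation}\label{int}
(\underbrace{0,\dots,0}_{k},\underbrace{1,\dots,1}_{n-k})\in\mathrm{int}\,\Gamma .
\end{equation}
The next fact is a form of the partial uniform ellipticity studied by Yuan
\cite{Yu}. We include the proof.

\begin{lemma}\label{alg}
There is $\delta=\delta(\Gamma)>0$ with the following property. For each
$\lambda\in\partial\Gamma$ there are $\tau_1,\dots,\tau_n\geq 0$ with
$\sum_i\tau_i=1$ such that:
\begin{itemize}
\item[(i)] $\sum_i\tau_i\lambda_i=0$;
\item[(ii)] $\sum_i\tau_iB_{ii}\geq 0$ for every symmetric matrix $B$ whose
vector of eigenvalues lies in $\Gamma$;
\item[(iii)] $\tau_i\geq\delta$ whenever $\lambda_i<0$.
\end{itemize}
\end{lemma}

\begin{proof}
A supporting hyperplane of the cone at $\lambda$ gives $\tau\neq 0$ with
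$\<\tau,\lambda\>=0$ and $\<\tau,\mu\>\geq 0$ for all $\mu\in\Gamma$. Since
$[0,\infty)^n\subset\Gamma$, we have $\tau_i\geq 0$, and we normalize the sum
to be one. By Schur's theorem, the diagonal of a symmetric matrix is a convex
combination of permutations of its vector of eigenvalues. This gives (ii).

If $k=0$, then (iii) is vacuous. Let $k\geq 1$ and order the indices so that
$\tau_1\geq\dots\geq\tau_n$. By (\ref{int}), there is $\theta=\theta(\Gamma)>0$
such that the vector there remains in $\Gamma$ when its first entry is
replaced by $-\theta$. Hence
$$
\frac{\theta}{n}\leq\theta\tau_1\leq\sum_{j>k}\tau_j\leq n\tau_{k+1},
$$
and so $\tau_1,\dots,\tau_{k+1}\geq\delta=\theta/n^2$. As $\lambda$ has at
most $k$ negative entries, there is $j\leq k+1$ with $\lambda_j\geq 0$.
Suppose that $\lambda_i<0$. Interchanging the entries $i$ and $j$ of
$\lambda$ gives a vector of $\Gamma$, and pairing it with $\tau$ yields
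$(\tau_i-\tau_j)(\lambda_j-\lambda_i)\geq 0$. Thus
$\tau_i\geq\tau_j\geq\delta$.
\end{proof}

We write $(x,z)$ for the points of $\R^n\times\R$ and identify $x\in\R^n$
with $(x,u(x))\in\Sigma(u)$. The connections of $\R^{n+1}$ and $\Sigma(u)$
are denoted by $\bar\nabla$ and $\nabla$, respectively.

\begin{theorem}\label{est}
Let $u$ be a $\Gamma$-solution and let $d\in\R^{n+1}$ be a unit vector such
that $f=\<N,d\>\geq 0$. Let $\Omega\subset\R^n$ be a bounded open set,
$x_0\in\Omega$, $R>0$ and $\Lambda\geq 1$. Assume that
$\psi\in C^2(\R^{n+1})$ satisfies, at the points of $\Sigma(u)$ over $\Omega$,
\begin{equation}\label{hyp1}
\psi\leq\Lambda R,\quad |\bar\nabla\psi|\leq\Lambda,\quad
\bar\nabla^2\psi\geq-\frac{\Lambda}{R}I,\quad
\<\bar\nabla\psi,d\>\geq\frac{1}{\Lambda}.
\end{equation}
Assume also that its restriction to $\Sigma(u)$ satisfies
\begin{equation}\label{hyp2}
\psi\leq 0\;\;\mbox{on}\;\;\partial\Omega\quad\mbox{and}\quad
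\psi(x_0)\geq R/\Lambda .
\end{equation}
Then $f(x_0)\geq c$, where $c>0$ depends only on $\Lambda$ and $\Gamma$.
\end{theorem}

\begin{proof}
After a homothety we may assume that $R=1$. Set
$$
K=\frac{8\Lambda^3}{\delta},\quad
\epsilon=\frac{e^{-K\Lambda}}{2\Lambda^2}\quad\mbox{and}\quad
\phi=f-\epsilon(e^{K\psi}-1).
$$
We claim that $\phi\geq 0$ on $\Omega$. This gives the result with
$c=\epsilon(e^{K/\Lambda}-1)$.

Suppose otherwise. Since $\phi\geq 0$ on $\partial\Omega$, it has a negative
minimum at some $q\in\Omega$. In what follows we compute at $q$. We have
$0\leq f<\epsilon e^{K\psi}\leq 1/(2\Lambda^2)$. Thus the tangent component
$d^T=d-fN$ satisfies
\begin{equation}\label{angle}
\<\nabla\psi,d^T\>=\<\bar\nabla\psi,d\>-f\<\bar\nabla\psi,N\>
\geq\frac{1}{2\Lambda}.
\end{equation}
Let $e_1,\dots,e_n$ be an orthonormal basis with $Ae_i=\lambda_ie_i$, and put
$d_i=\<d,e_i\>$ and $\psi_i=\<\nabla\psi,e_i\>$. Since $\nabla f=-Ad^T$, the
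condition $\nabla\phi=0$ reads
$$
-\lambda_id_i=\epsilon Ke^{K\psi}\psi_i,\quad 1\leq i\leq n.
$$
Hence $\psi_id_i\leq 0$ whenever $\lambda_i\geq 0$. It follows from
(\ref{angle}) that $\sum_{\lambda_i<0}\psi_id_i\geq 1/(2\Lambda)$, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{neg}
\sum_{\lambda_i<0}\psi_i^2\geq\frac{1}{4\Lambda^2}.
\end{equation}
In particular, some principal curvature is negative, so $u$ is smooth
near $q$.

Let $\tau_i$ be given by Lemma \ref{alg} for $\lambda(q)$. For a function $g$
on $\Sigma(u)$, write
$$
Lg=\sum_{i=1}^n\tau_i\nabla^2g(e_i,e_i).
$$
Since $q$ is a minimum, $L\phi\geq 0$. We now estimate the two terms of
$L\phi$.

Extend the basis to a local orthonormal frame with $\nabla e_i=0$ at $q$.
By (i) and (ii), the function $\sum_i\tau_i\<Ae_i,e_i\>$, with the $\tau_i$
kept constant, is nonnegative and vanishes at $q$. So its gradient vanishes
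there, and in particular
$$
\sum_{i=1}^n\tau_i\<(\nabla_{d^T}A)e_i,e_i\>=0 .
$$
From $\nabla_Xd^T=fAX$ and the Codazzi equation we have
$$
\nabla^2f(X,X)=-\<(\nabla_{d^T}A)X,X\>-f|AX|^2 .
$$
Therefore,
\begin{equation}\label{first}
Lf=-f\sum_{i=1}^n\tau_i\lambda_i^2\leq 0 .
\end{equation}

For the other term, (i) and (\ref{hyp1}) give
$$
L\psi=\sum_{i=1}^n\tau_i\bar\nabla^2\psi(e_i,e_i)
+\<\bar\nabla\psi,N\>\sum_{i=1}^n\tau_i\lambda_i\geq-\Lambda .
$$
Using (iii) and (\ref{neg}), we obtain
\begin{equation}\label{second}
Le^{K\psi}=Ke^{K\psi}\Big(K\sum_{i=1}^n\tau_i\psi_i^2+L\psi\Big)
\geq Ke^{K\psi}\Big(\frac{K\delta}{4\Lambda^2}-\Lambda\Big)>0 .
\end{equation}
Now (\ref{first}) and (\ref{second}) yield $L\phi<0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{cone}}

\emph{Step 1: the gradient is bounded.} By (\ref{growth}), there are $C_0>0$
and arbitrarily large $R$ such that $u\leq C_0R$ on the ball $B_{2R}(0)$.
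Given $x_0\in\R^n$, choose such an $R$ with $R>|x_0|+|u(x_0)|$. Then
$u-u(x_0)\leq(C_0+1)R$ on the closure of $\Omega=B_R(x_0)$. Take
$d=(0,1)\in\R^n\times\R$, so that $f=1/W$, and
$$
\psi(x,z)=z-u(x_0)+R-(C_0+2)\frac{|x-x_0|^2}{R}.
$$
Conditions (\ref{hyp1}) and (\ref{hyp2}) hold with $\Lambda$ depending only
on $C_0$. Theorem \ref{est} bounds $W(x_0)$ independently of $x_0$, and hence
$$
m=\sup_{\R^n}|Du|<\infty .
$$

\emph{Step 2: the asymptotic slopes.} Fix a unit vector $e\in\R^n$ and set
$M=\sup_{\R^n}\<Du,e\>$. We claim that
\begin{equation}\label{slope}
\lim_{R\to\infty}\frac{u(Re)}{R}=M .
\end{equation}
Clearly $u(Re)\leq u(0)+MR$. If (\ref{slope}) fails, then there is $a>0$ such
that $u(Re)\leq(M-4a)R$ for arbitrarily large $R$. Let $x_0\in\R^n$ be
arbitrary. Since $u$ is Lipschitz, we can choose $R$ so that
\begin{equation}\label{drop}
u(x_0+Re)-u(x_0)\leq(M-3a)R .
\end{equation}
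Write $x=x_0+te+y$ with $y\perp e$, and let
$\Omega=\{|t|<R,\;|y|<R\}$. Define
$$
\eta(s)=a+as-(2m+a)\big(\max\{-s,0\}\big)^3\quad\mbox{and}\quad
b=3m+2a+\frac{m^2}{4a}.
$$
Then $\eta\in C^2(\R)$ satisfies $\eta'\geq a$, $\eta(0)=a$, $\eta(1)=2a$ and
$\eta(-1)=-(2m+a)$. We apply Theorem \ref{est} with
$$
d=\frac{(e,M)}{\sqrt{1+M^2}}\quad\mbox{and}\quad
\psi(x,z)=z-u(x_0)-Mt+R\,\eta(t/R)-\frac{b|y|^2}{R}.
$$
By the definition of $M$, we have
$$
f=\frac{M-\<Du,e\>}{W\sqrt{1+M^2}}\geq 0 .
$$

We check (\ref{hyp2}). On $\Sigma(u)$ we have $\psi(x_0)=aR$ and
\begin{equation}\label{upper}
\psi\leq\big(u(x_0+te)-u(x_0)-Mt\big)+R\,\eta(t/R)
+\Big(m|y|-\frac{b|y|^2}{R}\Big).
\end{equation}
The first bracket is at most $2m|t|$, and it is at most $-3aR$ for $t=R$ by
(\ref{drop}). The last bracket is at most $m^2R/(4b)\leq aR$. Thus, on the
three parts of $\partial\Omega$,
$$
\begin{array}{ll}
\psi\leq-3aR+2aR+aR=0 &\quad\mbox{if}\;\;t=R,\\[.5ex]
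\psi\leq 2mR-(2m+a)R+aR=0 &\quad\mbox{if}\;\;t=-R,\\[.5ex]
\psi\leq 2mR+2aR+(m-b)R\leq 0 &\quad\mbox{if}\;\;|y|=R .
\end{array}
$$
As for (\ref{hyp1}), inequality (\ref{upper}) gives $\psi\leq(2m+3a)R$ over
$\Omega$. There $|\bar\nabla\psi|$ and $R|\bar\nabla^2\psi|$ are bounded in
terms of $m$ and $a$, and
$$
\<\bar\nabla\psi,d\>=\frac{\eta'(t/R)}{\sqrt{1+M^2}}\geq\frac{a}{\sqrt{1+m^2}} .
$$
So Theorem \ref{est} applies with $\Lambda$ depending only on $m$ and $a$.
We obtain
$$
M-\<Du(x_0),e\>\geq f(x_0)\geq c>0
$$
with $c$ independent of $x_0$. This contradicts the definition of $M$ and
proves (\ref{slope}).

\medskip
\emph{Step 3: the range of the gradient.} Let $P$ be the closed convex hull
of $Du(\R^n)$ and let $h(x)=\max_{p\in P}\<p,x\>$ be its support function.
The functions $u_R(x)=u(Rx)/R$ are $m$-Lipschitz $\Gamma$-solutions. By
(\ref{slope}), they converge to $h$ uniformly on compact sets as $R\to\infty$.

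Suppose that $\dim P\geq n-k$. Then $P$ contains a ball of dimension $n-k$,
with center $p$ and radius $\alpha>0$, parallel to a linear subspace $V$.
Writing $x=x'+x''$ with $x'\in V$ and $x''\perp V$, we have
$$
h(x)\geq\<p,x\>+\alpha|x'| .
$$
Consider the polynomial
$$
g(x)=\<p,x\>+|x'|^2-\beta|x''|^2 .
$$
If $\beta=0$, its graph has at the origin $n-k$ positive and $k$ vanishing
principal curvatures. By (\ref{int}), they form a vector of
$\mathrm{int}\,\Gamma$. Hence we can fix $\beta>0$ and $0<\rho<\alpha$ such
that the principal curvatures of $\Sigma(g)$ lie in $\mathrm{int}\,\Gamma$
over $B_\rho(0)$.

The function $h-g$ vanishes at the origin and is positive on
$\partial B_\rho(0)$. Thus, for large $R$, the function $u_R-g$ has a local
minimum in $B_\rho(0)$. At that point $Du_R=Dg$ and $D^2u_R\geq D^2g$, so the
ordered principal curvatures of $\Sigma(u_R)$ are at least those of
$\Sigma(g)$. Therefore they lie in $\mathrm{int}\,\Gamma$, which is a
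contradiction. We conclude that $\dim P\leq n-k-1$.

It follows that $u$ has constant derivatives in $k+1$ independent directions.
Thus $\Sigma(u)$ is a cylinder with rulings of dimension $k+1$, and $\lambda$
has at least $k+1$ zero entries at each point. Suppose that $\lambda$ also had
a negative entry. Averaging over the permutations of these $k+2$ entries would
give a vector of $\Gamma$ with more than $k$ negative entries. This is
impossible, so $u$ is convex.\qed

\medskip
For the applications we recall the argument of \cite{Ch} and \cite{Fl}. Since
$\sigma_1=\mathrm{div}(Du/W)$, the divergence theorem gives
\begin{equation}\label{chern}
\Big|\int_{B_R}\sigma_1\,dx\Big|\leq|\partial B_R|=\frac{n}{R}|B_R| .
\end{equation}
Letting $R\to\infty$, we see that $|\sigma_1|$ cannot be bounded below by a
positive constant.

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite{Ga}, the set $\Gamma=\{\sigma_1,\dots,\sigma_r\geq 0\}$ is a closed
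convex cone with interior $\{\sigma_1,\dots,\sigma_r>0\}$. If $\sigma_r>0$,
then Maclaurin's inequality bounds $\sigma_1$ below by a positive constant,
against (\ref{chern}). Thus $\sigma_r=0$ and $u$ is a $\Gamma$-solution.

A vector with $r$ entries equal to $1$ and the rest zero is interior to
$\Gamma$, so $k\geq n-r$. The vector in (\ref{int}) has $\sigma_r>0$, so
$k\leq n-r$. Now apply Theorem \ref{cone}.
\end{proof}

\section{The proof of Theorem \ref{main}}

It remains to deal with the changes of sign of $\sigma_1$. We do this by
isolating each region where the graph is curved. The use of Sard's theorem on
the set of flat points goes back to Sacksteder \cite{Sa}; see Huang and Wu
\cite{HW} for related arguments in nonnegative scalar curvature.

\begin{lemma}\label{cut}
Let $u\in C^\infty(\R^n)$ satisfy $u(x)\leq C(1+|x|)$ with $C>0$, and let $U$
be a connected component of $\{D^2u\neq 0\}$. Then there is $w\in C^2(\R^n)$
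such that $w=u$ on $U$, $D^2w=0$ on $\R^n\setminus U$ and
$w(x)\leq C'(1+|x|)$ for some constant $C'$.
\end{lemma}

\begin{proof}
Write $u_i=\partial u/\partial x_i$. Since $D^2u=0$ on $\partial U$, the
$1$-form $\omega_i$ that equals $du_i$ on $U$ and vanishes elsewhere is
continuous. We claim that it is closed in the sense of distributions.

Let $\zeta$ be a smooth $(n-2)$-form with compact support. Orienting the
regular level sets of $u_i$ by $du_i$, the coarea formula gives
$$
\int_{\R^n}\omega_i\wedge d\zeta
=\int_\R\Big(\int_{U\cap\{u_i=t\}}d\zeta\Big)dt .
$$
By Sard's theorem almost every $t$ is a regular value of $u_i$. For such $t$
the level set $\{u_i=t\}$ misses $\partial U$, which consists of critical
points. Thus $U\cap\{u_i=t\}$ is a properly embedded hypersurface of $\R^n$
without boundary, and the inner integral vanishes by Stokes' theorem. This
proves the claim.

Hence $\omega_i=dw_i$ with $w_i\in C^1(\R^n)$. The matrix
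$(\partial w_i/\partial x_j)$ is symmetric, so $\sum_iw_i\,dx_i=dw$ for some
$w\in C^2(\R^n)$. We have $D^2w=D^2u$ on $U$ and $D^2w=0$ elsewhere. As $U$ is
connected, we can subtract an affine function so that $w=u$ on $\bar U$.

To estimate the growth, set $\gamma(x)=C(1+|x|)$. Let $\mathcal{A}$ be the set
of affine functions that are tangent to $w$ at some point where $w>\gamma$.
Then
$$
w\leq\max\Big\{\gamma,\;\sup_{\ell\in\mathcal{A}}\ell\Big\}.
$$
Take $\ell\in\mathcal{A}$, tangent at $x$, and consider the open convex set
$O_\ell=\{\ell>\gamma\}$. It contains $x$, and $x\notin\bar U$ since
$w\leq\gamma$ on $\bar U$. Suppose that $O_\ell$ meets $\bar U$. Then some
segment in $O_\ell$ starting at $x$ has a first point $y$ in $\bar U$. Since
$D^2w=0$ along $[x,y]$, we get $u(y)=w(y)=\ell(y)>\gamma(y)$, which is false.
Thus $O_\ell\cap\bar U=\emptyset$ and $w=\ell$ on $O_\ell$. In particular, the
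sets $O_\ell$, $\ell\in\mathcal{A}$, are pairwise disjoint.

If $|D\ell|>2C$, then every ray from the origin that makes an angle at most
$\pi/3$ with $D\ell$ eventually lies in $O_\ell$. By disjointness, only
finitely many $\ell\in\mathcal{A}$ are of this type. For the others, fix
$x_*\in U$. Since $x_*\notin O_\ell$, we have
$$
\ell(x)\leq\gamma(x_*)+2C|x-x_*|\quad\mbox{for all}\;\;x\in\R^n .
$$
The bound for $w$ follows.
\end{proof}

We now prove Theorem \ref{main}. If $S>0$, then $|\sigma_1|\geq\sqrt{S}$ by
(\ref{scal}), which contradicts (\ref{chern}). Hence $S=0$, that is,
$$
|\sigma_1|=|A| .
$$
Consider the round cone
$$
\Gamma=\{\lambda\in\R^n:\lambda_1+\dots+\lambda_n\geq|\lambda|\}.
$$
The vector $(1,1,0,\dots,0)$ is interior to $\Gamma$, and no vector with $n-1$
negative entries belongs to $\Gamma$. Thus $k=n-2$.

If $D^2u$ vanishes identically there is nothing to prove. Otherwise, let $U$
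be a component of $\{D^2u\neq 0\}=\{\sigma_1\neq 0\}$. Replacing $u$ by $-u$
if necessary, we may assume that $\sigma_1>0$ on $U$. Let $w$ be given by
Lemma \ref{cut}. Over $U$ it is smooth and the principal curvatures of
$\Sigma(w)$ satisfy $\sigma_1=|\lambda|$. Elsewhere they vanish. So $w$ is a
$\Gamma$-solution that satisfies (\ref{growth}).

By Theorem \ref{cone}, the gradient of $w$ takes values in a line, say with
unit direction $e_U$. Thus $w$ is the sum of a linear function and a function
of $\<x,e_U\>$. It follows that $U=\{D^2w\neq 0\}$ is a union of hyperplanes
orthogonal to $e_U$, and that $D^2u$ is a multiple of $e_U\otimes e_U$ on $U$.

Distinct components are disjoint, while hyperplanes that are not parallel
intersect. Hence all the vectors $e_U$ agree, up to sign, with a single unit
vector $e$. Therefore $D^2u$ is a multiple of $e\otimes e$ on all of $\R^n$.
So the derivatives of $u$ in the directions orthogonal to $e$ are constant,
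and $u(x)=\<p,x\>+v(\<x,e\>)$.\qed

\end{document}
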